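\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\spd}{sp}

\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{frontmatter}

\title{On the decidability of pattern avoidance in morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1993, Mignosi and S\'e\'ebold showed how to decide whether the fixed point of a morphism is $k$-power-free. For morphic words, that is, morphic images of such fixed points, algorithms are known under further hypotheses: circularity in the work of Cassaigne, and a numeration system with automatic addition in the logical approach. We remove all such hypotheses. It is decidable whether an arbitrary morphic word, or an arbitrary HD0L language, avoids a given pattern, and in particular whether it is square-free. The proof uses derived words to show that in a morphic word of bounded exponent, the longest common prefix of two factors is computed by a fixed composition of finite automata and Presburger functions.
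\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{pattern} is a non-empty word $p$ over an alphabet of variables, and an \emph{instance} of $p$ is an image of $p$ under a non-erasing morphism. A word \emph{avoids} $p$ if none of its factors is an instance of $p$. For example, the words avoiding $YY$ are the square-free words. Since Thue, the usual way to show that a pattern can be avoided has been to exhibit a \emph{morphic word} avoiding it. This is an infinite word $x=h(\sigma^\omega(a))$, where $\sigma$ is a morphism prolongable on the letter $a$ and $h$ is a second morphism. A candidate is often easy to find, and the work lies in proving it correct. This raises the following question.

\begin{question}\label{quest}
Is there an algorithm which decides, given $\sigma$, $h$, $a$ and $p$, whether $h(\sigma^\omega(a))$ avoids $p$?
\end{question}

The first results concern the case where $h$ is the identity. Berstel \cite{Be} treated squares on three letters, and Karhum\"aki \cite{Ka} treated overlaps on two letters. Mignosi and S\'e\'ebold \cite{MS} then decided $k$-power-freeness for every $k$ and every alphabet. Their method rests on the fact that a power-free fixed point is circular, which roughly means that its long factors can be desubstituted in only one way (see also \cite{KS}). Cassaigne \cite{Ca} allowed arbitrary patterns and an outer morphism $h$, but had to make circularity a hypothesis. A different method, due to Allouche, Rampersad and Shallit \cite{ARS} and Charlier, Rampersad and Shallit \cite{CRS}, covers the words which are automatic in an integer base or in a Pisot numeration system. It requires that positions can be added by a finite automaton.

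To our knowledge Question~\ref{quest} has remained open, even for squares. An adder is not available in general. Circularity can fail badly for power-free words, because $h$ may identify factors produced by unrelated letters after very different numbers of iterations. Our main result answers the question without any restriction.

\begin{thm}\label{main}
It is decidable whether a given morphic word avoids a given pattern.
\end{thm}

\noindent The same holds for HD0L languages (Corollary~\ref{hdol}). We obtain no bound on the running time, and we do not treat general fractional powers, which involve comparing lengths.

We take our starting point from the work of Harju, Vesti and Zamboni \cite{HVZ} on a question of Hof, Knill and Simon \cite{HKS}. There too the given substitution need not reflect the property under study, namely richness in palindromes. They pass to derived words, check that richness is inherited, and conclude with Durand's theorem \cite{Du1} that a primitive morphic word has only finitely many derived words. We follow this plan with bounded exponent in place of richness. Without primitivity a derived word may have an infinite alphabet. We show that, at a suitable factor, it nevertheless grows at a single exponential rate and has a finite colouring of bounded exponent. A finiteness argument modelled on Durand's then applies.

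This yields a finite description of the equality of factors, but not an effective one. We recover effectiveness from the fact that such a description can be checked by induction on the length of the factors. For automatic sequences this idea is developed by Khodier, Schaeffer and Shallit \cite{KSS}.

\section{Preliminaries}

We write $|w|_u$ for the number of occurrences of $u$ in $w$. A word is \emph{$K$-power-free} if it has no factor $u^K$ with $u$ non-empty. A word or a set of words has \emph{bounded exponent} if it is $K$-power-free for some $K$. A \emph{complete return} to a word $M$ is a word that begins and ends with $M$ and contains exactly two occurrences of $M$. The \emph{derived word} of $w$ at $M$ is the sequence of complete returns to $M$ in $w$, read from left to right.

The notation $f\asymp g$ means that $f=O(g)$ and $g=O(f)$. Implied constants, and the word ``bounded'', may depend on the morphisms and on other fixed data, but never on levels or positions.

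\begin{lemma}\label{sep}
If $u$ is non-empty and $K$-power-free, then $|w|_u\,|u|\le K|w|$ and $|w|_u\,|u|_M\le K|w|_M$ for all non-empty words $w$ and $M$.
\end{lemma}

\begin{proof}
Two overlapping occurrences of $u$ at distance $d$ give $u$ the period $d$, so $d>|u|/K$. Hence each position of $w$ lies in at most $K$ occurrences of $u$. Both inequalities follow by double counting.
\end{proof}

Let $\sigma:A\to A^+$ be a substitution with $|\sigma(a)|\ge2$ for all $a$. For $u\in A^+$, let $A_u$ be the set of \emph{descendants} of $u$, that is, of letters occurring in some $\sigma^n(u)$, $n\ge0$. A set $B\subseteq A$ is \emph{closed} if $\sigma(a)\in B^*$ holds exactly for the letters $a\in B$. We call $\sigma$ \emph{normal} if:
\begin{itemize}
\item[(N1)] for all $a,b\in A$, the number $\min(|\sigma^n(a)|_b,2)$ does not depend on $n\ge1$;
\item[(N2)] for every closed $B$, the two maps sending $a\notin B$ to the first and to the last letter of $\sigma(a)$ outside $B$ are idempotent.
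\end{itemize}
Some power of $\sigma$ is normal; compare \cite{BKK}. Indeed, the incidence matrix with entries truncated at $2$ has an idempotent power, which gives (N1). Taking a further power does not change the closed sets, and makes the finitely many maps in (N2) idempotent.

\begin{lemma}\label{normal}
There is a procedure which takes a morphic word $x$ and halts at least when $x$ has bounded exponent. If it halts, it returns a normal $\sigma$, a letter-to-letter morphism $h$ and a letter $a$ such that $x=h(\sigma^\omega(a))$ and $A_a=A$.
\end{lemma}

\begin{proof}
By a theorem of Cobham, $x$ is the letter-to-letter image of a fixed point $y=\sigma_0^\omega(a_0)$ of a non-erasing morphism, and such a presentation can be computed (see \cite{Du3}). Call $c$ growing if $|\sigma_0^n(c)|\to\infty$. If $y$ has arbitrarily long factors without growing letters, then it contains arbitrarily high powers \cite{ER}, and so does $x$.

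Otherwise we use a construction of Pansiot \cite{Pa}. Take as new letters the finitely many factors $[cuc']$ of $y$ in which exactly the two outer letters are growing. Let $\tau([cuc'])$ list the factors of this form in $\sigma_0(cuc')$ that begin in $\sigma_0(c)$. The new alphabet is computed by closing the first such factor of $y$ under $\tau$. All its letters are growing, and $y$ is the image of a fixed point of $\tau$ under $g:[cuc']\mapsto cu$.

Pass to a power with $|\tau(t)|\ge2|g(t)|$ for every letter $t$. Split each $t$ into $|g(t)|$ new letters, and divide the split form of $\tau(t)$ among them in pieces of length at least $2$. Finally take a normal power.
\end{proof}

From now on $\sigma$ is normal and $h$ is letter-to-letter. Put $X_n(u)=h(\sigma^n(u))$. For a letter $a$, we call $X_n(a)$ the \emph{tile} of \emph{level} $n$ and \emph{label} $a$. For each $m\le n$ it is a product of \emph{subtiles} of level $m$. Let $L_a$ be the set of factors of the tiles labelled $a$.

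A letter $a$ is \emph{expanding} if $|\sigma(a)|_a\ge2$. Its \emph{component} consists of the letters $b\in A_a$ with $a\in A_b$. These letters are expanding and satisfy $L_b=L_a$. For expanding $a$, any two words of $L_a$ have disjoint occurrences in a third. If $a$ is not expanding, then by (N1) no letter of $\sigma(a)$ other than $a$ has $a$ as a descendant.

Suppose $\sigma(a)=pas$. If $s$ is non-empty and $a\notin A_s$, we call $X_0(s)X_1(s)X_2(s)\cdots$ the \emph{ray} over $s$, and $X_j(s)$ its \emph{block} number $j$. The first $n$ blocks form a suffix of $X_n(a)$, and we identify positions in the ray with positions in these suffixes. Symmetrically, if $p$ is non-empty and $a\notin A_p$, there is a ray $\cdots X_1(p)X_0(p)$ over $p$. The finite end of a ray is its \emph{origin}.

We next describe the computations we allow. Their data are natural numbers and finite sets of natural numbers. A relation or function is \emph{regular} if it is definable in the weak monadic second-order theory of $(\mathbb N,<)$, or equivalently if it is recognized by a finite automaton reading its arguments in parallel \cite{Bu}. A word is represented by the sets of places of its digits, counted from the right. A total function is \emph{tame} if it is a finite composition of regular functions and of functions on integers definable in Presburger arithmetic. A relation is tame if its characteristic function is. Boolean operations and definitions by cases preserve tameness. We shall not assume that quantifiers do.

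Recall that a regular relation between integers is effectively Presburger, and that a Presburger function of one variable is ultimately affine on each residue class to some modulus. Part (i) of the next lemma is the principle behind Parikh automata \cite{KR}.

\begin{lemma}\label{tame}
Let $R(\bar n,\bar Y)$ be a tame relation, where $\bar n$ is a tuple of integers.
\begin{itemize}
\item[(i)] The set of $\bar n$ such that $R(\bar n,\bar Y)$ holds for some $\bar Y$ is effectively Presburger. In particular, emptiness of $R$ is decidable.
\item[(ii)] If the number of solutions $\bar Y$ for each $\bar n$ is bounded, then tame functions of $\bar n$ list them.
\end{itemize}
\end{lemma}

\begin{proof}
Naming all intermediate values writes $R$ as $\exists\bar m\,\exists\bar Z\,(\psi(\bar n,\bar m,\bar Y,\bar Z)\wedge\pi(\bar n,\bar m))$, with $\psi$ regular and $\pi$ Presburger. The formula $\exists\bar Y\exists\bar Z\,\psi$ is a regular relation between integers, which gives (i).

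If $\bar n$ has a solution, choose the least suitable $\bar m$ by a Presburger function. Then choose the least $(\bar Y,\bar Z)$ satisfying $\psi$, in length-lexicographic order, by a regular function. For (ii), apply this to the relation ``$\bar Y_1,\dots,\bar Y_k$ are distinct solutions'', with the largest $k$ possible for $\bar n$.
\end{proof}

An \emph{edge} is a pair $(c,k)$ with $1\le k\le|\sigma(c)|$. It leads from $c$ to the $k$th letter of $\sigma(c)$. As in \cite{DT}, the positions of $X_n(a)$ correspond, in lexicographic order, to the paths $e_{n-1}\cdots e_0$ starting at $a$. A choice of \emph{speeds} assigns a positive integer $\spd(c)$ to each letter, constant on components. The \emph{code} of a position consists of $a$, $n$ and, for each edge $e=(c,k)$, the set
\[\{\spd(c)\,m \mid e_m=e\}.\]

A path consists of at most $|A|$ stretches, in each of which the edges leave a single component or a single non-expanding letter. Regular operations apply within a stretch, and Presburger functions convert the end levels of the stretches from one speed to another. Thus, effectively and for any speeds, the following operations are tame:
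\begin{itemize}
\item testing that a code is valid, and reading $e_m$;
\item finding the highest level at which two paths differ, or the lowest level at which a path uses one of a given set of edges;
\item extracting or replacing the part of a path below a given level;
\item writing a given number of repetitions of a loop, at any fixed speed.
\end{itemize}
By (N2) with $B=\varnothing$, a leftmost or rightmost path is one edge followed by a repeated loop. So the next and the previous position are tame functions as well.

A \emph{cut} of a tile is the gap before a position, or the right end. An \emph{interval} is a tile with two cuts $i\le j$, and it \emph{carries} the factor between them. For intervals $I$ and $I'$, let $\lcp(I,I')$ be the pair of cuts at which their longest common prefix ends.

\begin{lemma}\label{gap}
Let $B$ be closed and let $k$ be fixed. An interval of $X_n(a)$ in which $\sigma^n(a)$ has at most $k$ letters outside $B$ can be divided tamely into boundedly many pieces. Each piece is a single letter, an interval of a subtile with label in $B\cap A_a$, or an interval of a ray over a word in $(B\cap A_a)^+$.
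\end{lemma}

\begin{proof}
To find the next letter outside $B$, go up to the lowest level at which a later edge with the same source leads outside $B$. Take the first such edge, and then descend along first letters outside $B$. By (N2) this is tame, and so is the symmetric operation. It remains to divide a maximal factor over $B$.

For $c\notin B$, write $\sigma(c)=uc_1v$ and $\sigma(c_1)=pc_1s$, with $c_1\notin B$ and $v,s\in B^*$. For $m\ge1$, the part of $\sigma^m(c)$ after its last letter outside $B$ is
\[s\,\sigma(s)\cdots\sigma^{m-2}(s)\,\sigma^{m-1}(v).\]
This gives an interval of a ray and boundedly many subtiles. Prefixes are symmetric. Looking at the level where the paths of its two neighbours separate, we see that a maximal factor over $B$ consists of such a suffix, boundedly many subtiles, and such a prefix. At an end of the tile only the prefix or the suffix is present.
\end{proof}

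We now come to the finiteness argument. Let $P$ be a regular language over an ordered alphabet of digits, with a regular map from $P$ to a finite set of colours. We call the elements of $P$ \emph{addresses}. The colours of the addresses of length $N$, in lexicographic order, spell a word $W_N$. For $n\le N$, a \emph{cell of order $n$} is a class of addresses of length $N$ that agree outside their last $n$ digits. We call $(W_N)$ a \emph{regular family of rate $\beta>1$} if all cells of order $n$ have size $\asymp\beta^n$.

Fix an automaton that reads addresses from the left and computes membership and colour. The last $n$ digits and the colours of the addresses in a cell of order $n$ depend only on $n$ and on the \emph{state} reached after their common prefix. The \emph{height} of an address, and of the cut following it, is the largest $n$ such that it and its successor lie in different cells of order $n$. A \emph{match} between two families is a pair of non-empty intervals, one on each side, that carry the same word.

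\begin{proposition}\label{finite}
Consider two regular families of the same rate $\beta$ whose common factors have bounded exponent.
\begin{itemize}
\item[(i)] Being a match is a regular relation between the four end addresses.
\item[(ii)] There is a constant $C$ such that, in every match, all but at most $C$ pairs of aligned addresses have heights $\ell,\ell'$ with $|\ell-\ell'|\le C$ or $\min(\ell,\ell')\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $z$ be a value of the last $n$ digits of the four addresses, padded if necessary. By the Myhill--Nerode theorem, it suffices to show that the set of higher digits completing $z$ to a match takes finitely many values as $n$ and $z$ vary. This is true of the set of higher digits completing $z$ to a pair of intervals, since that condition is regular.

Given such a pair, divide both intervals into \emph{parts} at the boundaries of the cells of order $n$. The \emph{symbol} of a part records its side, the state of its cell, whether it is the first part, and whether it is the last. An interval of $W_N$ with $N\le n$ is one part with a symbol of its own. The two sequences of symbols are determined by the higher digits and by the sets of states that have a cell of order $n$. For fixed $z$, the symbol of a part determines the word it carries. All parts have length $O(\beta^n)$, and all but the first and last are whole cells.

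Fix $z$ and superimpose the two divisions of a match. A boundary from one side that falls inside a part $U$ of the other side is the right end of some part $U'$. If $U'$ is a first part, the place of this boundary in $U$ is determined by the symbols of $U'$ and of the boundedly many parts before $U$. Otherwise $U'$ is a whole cell. Its word has bounded exponent, has length $\asymp\beta^n$, and occurs in a product of boundedly many consecutive parts including $U$. By Lemma~\ref{sep} there are boundedly many possible places.

Hence, over all matches completing $z$, the word of each symbol is divided at boundedly many places. The resulting pieces form a set $\Pi_z$ of words, of size bounded independently of $n$ and $z$. Number its elements. For each symbol, record the sequences of numbers that arise from dividing it in these matches. They have bounded length, so there are finitely many possible records. Two sequences of symbols coming from a completion of $z$ carry the same word if and only if they can be expanded, according to the record, into the same sequence of numbers. This proves (i).

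(ii) Let $S$ be the set of pairs $m<n$ with the following property. Some match covers a whole cell of order $n$ on the first side, and has aligned inner cuts whose heights are at least $n$ on the first side and exactly $m$ on the second. By (i), $S$ is regular.

We claim that each $n$ has boundedly many such $m$. The cut on the first side is an end of a cell of order $n$ inside the match, and the word $u$ of this cell is one of boundedly many. Since $|u|\asymp\beta^n$, the second side has cells of order $n'=\max(n-c,0)$ for a constant $c$, and the copy of $u$ lies in boundedly many consecutive ones. By Lemma~\ref{sep}, there are boundedly many possibilities for their states and the place of $u$. If $m<n'$, these data determine $m$. This proves the claim.

The language $\{0^m1^{n-m}\mid(m,n)\in S\}$ is regular. If $m$ and $n-m$ were both at least its pumping constant $Q$, we could pump the two runs independently and contradict the claim.

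Now suppose that aligned inner cuts of a match have heights $\ell'\ge Q$ and $\ell\ge\ell'+Q$. Since $(\ell',\ell'+Q)\notin S$, the match covers no cell of order $\ell'+Q$ on the first side, so its length is $O(\beta^{\ell'})$. Apply this to the least such $\ell'$. Cuts of height at least $\ell'$ are separated by cells of order $\ell'$, so the match has boundedly many of them on the second side. Exchanging the sides completes the proof.
\end{proof}

\section{Morphic words of bounded exponent}

Theorem~\ref{main} will follow from a structure theorem.

\begin{theorem}\label{structure}
Let $\sigma$ be normal and $h$ letter-to-letter, and suppose that all tiles are $K$-power-free. Then there are speeds for which $\lcp$ is tame.
\end{theorem}

The first three lemmas choose the speeds and the factors at which we derive. Let $L=L_b$ for some expanding letter $b$. Call a letter $c$ \emph{heavy} if it has an expanding descendant $d$ with $L\subseteq L_d$, and \emph{light} otherwise. We apply the same terms to tiles. The image of a heavy letter contains at least two heavy letters, and the light letters form a closed set.

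\begin{lemma}\label{marker}
Some non-empty word $M\in L$ occurs in no product of two light tiles.
\end{lemma}

\begin{proof}
It suffices to show that $L\not\subseteq L_c$ for each light $c$. Then a single word of $L$ lies outside all these languages, and we take $M\in L$ containing two disjoint copies of it.

We use induction on $|A_c|$. For expanding $c$ the assertion holds by definition. Otherwise, by induction and the same construction, some $w\in L$ occurs in no product of two tiles labelled by letters of $\sigma(c)$ other than $c$. For $n\ge1$, the tile $X_n(c)$ is either a product of such tiles of level $n-1$, or a central letter flanked by one or two rays made of such tiles. An occurrence of $w$ must cover the central letter or one of these tiles, which then has bounded level. So $|X_n(c)|_w$ is bounded, whereas words of $L$ contain $w$ arbitrarily often.
\end{proof}

Fix such an $M$, and a level $n_0$ at which all tiles are longer than $M$ and all heavy tiles contain $M$. Subtiles of level $n_0$ will be called \emph{base tiles}. Every occurrence of $M$ in a product of base tiles meets a heavy one. Put $\nu(w)=|w|_M$, and let $\kappa_n(u)$ be the number of heavy letters in $\sigma^n(u)$. Then, uniformly in $u$ and $n\ge n_0$,
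\begin{equation}\label{count}
\nu(X_n(u))\asymp\kappa_n(u),\qquad \kappa_{n+1}(u)\ge2\kappa_n(u).
\end{equation}

A \emph{core} is a component $H$ with language $L$ which contains all its heavy descendants. If $c$ is heavy and $L_c\subseteq L$, then $A_c$ contains a core: take the component of a heavy $d\in A_c$ with $A_d$ minimal. The incidence matrix of a core is positive, with Perron root $\rho\ge2$. The vector $(\nu(X_n(c)))_{c\in H}$ satisfies the linear recurrence given by this matrix, up to a bounded error. Hence, by the Perron--Frobenius theorem and \eqref{count},
\begin{equation}\label{perron}
\nu(X_n(c))=(\alpha_c+o(1))\rho^n\quad\text{with }\alpha_c>0\qquad(c\in H).
\end{equation}

Every word of $L$ occurs in an \emph{$H$-tile}, that is, a tile with label in $H$. In such a tile, define the \emph{distance} between two occurrences of words, starting at $i\le j$, as the number of occurrences of $M$ starting in $[i,j)$. We shall use two observations, valid for $n\ge n_0$.

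\begin{itemize}
\item[(a)] If two distinct heavy subtiles of level $n$ are at distance $O(\rho^n)$, then this distance is a non-empty sum of boundedly many terms $\nu(X_n(c))$, $c\in H$, plus $O(1)$.
\item[(b)] There is $C_0$ such that, if $\nu(u)\ge C_0\rho^n$, every occurrence of $u$ in an $H$-tile covers a heavy subtile of level $n$. Call the first of these its \emph{anchor}, and call the label of the anchor together with its place in $u$ the \emph{phase} of the occurrence. If also $\nu(u)=O(\rho^n)$, then $u$ has boundedly many phases.
\end{itemize}
For (a), count the heavy subtiles in between. For (b), an interval covering no heavy subtile of level $n$ meets at most two, and the last assertion follows from Lemma~\ref{sep}. Note that the phase determines the distance from an occurrence to its anchor.

Call $u\in A^+$ \emph{admissible} if it contains a heavy letter and there is a word $w$ over $A_u$ with the following properties: $w$ has three disjoint factors in $\{\sigma^k(u)\mid k\ge1\}$, and $X_n(w)\in L$ for all large $n$. An expanding letter $c$ with $L_c=L$ is admissible, with $w=\sigma^3(c)$.

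\begin{lemma}\label{uniform}
Let $u$ be admissible. Then $L_d=L$ for every heavy expanding $d\in A_u$. Moreover there is a core, with Perron root $\theta$, such that $\kappa_n(c)\asymp\theta^n$ for all heavy $c\in A_u$.
\end{lemma}

\begin{proof}
An expanding $d\in A_u$ occurs in every $\sigma^k(u)$, $k\ge1$, so $L_d\subseteq L$. This gives the first assertion, and shows that $A_u$ contains a core $H$. Let $\rho$ be its Perron root.

The lengths of the iterates of a letter under a non-erasing morphism have order $n^r\lambda^n$ for some $r$ and $\lambda$ \cite{SS}. Deleting the light letters from $\sigma$, we see that this applies to $\kappa_n(c)$ for heavy $c$. Let $g(n)$ be the largest of these orders in $A_u$. Call a letter $c$ slow if $\kappa_n(c)=o(g(n))$, and fast otherwise. The slow letters form a closed set. It suffices to show that every heavy expanding $d\in A_u$ is fast, for then every heavy letter of $A_u$ is fast and $g(n)\asymp\rho^n$.

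Suppose that such a $d$ is slow. Each $\sigma^k(u)$, $k\ge 1$, contains $d$ and a fast letter. So $w$ has a factor consisting of two fast letters around a word of slow letters that contains $d$. By (N2) there are fast letters $c,c'$ and words $z_k$ of slow letters such that $cz_kc'$ is a factor of $\sigma^k(w)$ for each $k\ge1$, $z_1$ contains $d$, and $z_{k+1}$ contains $\sigma(z_k)$.

Fix $k_0$ and let $n$ be large. For $k\le k_0$ we have $\nu(X_n(z_k))\le g(n)$, and $X_n(cz_kc')$ occurs in an $H$-tile. Apply (b) to $X_n(c)$ and $X_n(c')$ at a level $m$ with $\rho^m\asymp g(n)$, and apply (a) to their anchors. It follows that, as $k$ varies, the distance from $X_n(c)$ to $X_n(c')$ takes a number of values bounded independently of $k_0$. But this distance equals $\nu(X_n(c))+\nu(X_n(z_k))+O(1)$, and $\kappa_n(z_{k+1})\ge2\kappa_n(z_k)>0$. By \eqref{count} the number of values tends to infinity with $k_0$, a contradiction.
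\end{proof}

The next lemma is a form of Cobham's theorem. For primitive substitutions such statements are due to Durand \cite{Du2}.

\begin{lemma}\label{cobham}
If $H$ and $H'$ are cores for $L$, with Perron roots $\rho$ and $\rho'$, then $\gamma=\log\rho'/\log\rho$ is rational.
\end{lemma}

\begin{proof}
Let $c\in H'$, and let $n=\lfloor m\gamma\rfloor-n_1$, where the constant $n_1$ is so large that (b) applies to $X_m(c)$ for all large $m$. Fix $k$ such that $|\sigma^k(c)|_c$ exceeds the bound on the number of phases. In an occurrence of $X_{m+k}(c)$ in an $H$-tile, two of the subtiles $X_m(c)$ have the same phase. Their distance then equals the distance between their anchors.

By (a) and \eqref{perron} for both cores,
\[(\alpha'+o(1))\rho'^{\,m}=(\alpha+o(1))\rho^n,\]
where $\alpha$ and $\alpha'$ lie in fixed finite sets of positive numbers. So the fractional parts of $m\gamma$ have finitely many limit points, and $\gamma$ is rational.
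\end{proof}

For an expanding letter $c$, let $\theta_c$ be the rate given by Lemma~\ref{uniform} for $L=L_c$ and $u=c$. By Lemma~\ref{cobham}, the numbers $\theta_c$ with a given language $L_c=L$ are positive integer powers of a common number. Let $\beta_L$ be the largest such number, and define the speeds by
\[\theta_c=\beta_L^{\spd(c)}.\]
Letters that are not expanding get speed $1$.

\begin{proof}[Proof of Theorem~\ref{structure}]
We consider finitely many \emph{kinds} of intervals, each with a \emph{rank}:
\begin{itemize}
\item the intervals of length at most $1$, of rank $0$;
\item for each letter $a$, the intervals of tiles labelled $a$, which form the kind $T_a$ of rank $2|A_a|$;
\item for each ray over a word $s$, the intervals of that ray, of rank $2|A_s|+1$.
\end{itemize}
A pair of kinds is \emph{solved} if $\lcp$ agrees on it with a tame function. We solve all pairs by lexicographic induction on the larger and then the smaller rank. Thus we may assume a pair solved if it arises from the given one by lowering one rank, or if both its ranks are below the larger given rank. Pairs involving rank $0$ are trivial.

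Suppose that $I$ can be divided tamely into boundedly many pieces of lower rank. Then we obtain $\lcp(I,I')$ by comparing these pieces in turn with what remains of $I'$. It is enough to divide a prefix of $I$ that is known to contain the common prefix. This settles $T_a$ against every kind when $a$ is not expanding. It also lets us compare boundedly many blocks of a ray with an interval of the other kind. The two main cases of the induction step are the following lemmas.

\begin{lemma}\label{rays}
Under the induction hypothesis, a pair of rays is solved.
\end{lemma}

\begin{proof}
Let $\lambda_j$ and $\lambda'_j$ be the block lengths. For some $D$ we have $2\lambda_j\le\lambda_{j+1}\le D\lambda_j$, so block $j$ lies within $2\lambda_j$ letters of the origin, and likewise for $\lambda'_j$. Fix $r$ with $2^r\ge4D^2$.

A \emph{checkpoint} is a pair $(j,i')$, where $j\ge r$ and $i'$ is a cut of the second ray, with the following property. When the left end of block $j$ of the first ray is aligned with $i'$, the blocks $j-r,\dots,j+r$ agree with an interval of the second ray that covers a whole block. This is a tame condition. It forces $i'$ to lie within $O(\lambda_j)$ letters of the origin. By Lemma~\ref{sep} there are boundedly many checkpoints for each $j$, and by Lemma~\ref{tame} we can list them as $(j,i'_t(j))$, $t=1,2,\dots$.

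Say that a checkpoint leads to another if advancing both cuts by $\lambda_j$ letters takes the first to the second. For given indices $t,t'$ this is a tame condition on $j$ alone, hence ultimately periodic. Reachability between pairs $(j,t)$ is therefore regular, hence Presburger. The number of the block containing $i'_t(j)$ is a Presburger function of $j$.

We claim that $(j,i')$ is a checkpoint whenever the two rays agree around these cuts on at least $r+1$ whole blocks of each ray, on each side. Let the letter after $i'$ lie in block $j'$. If the rays point in opposite directions, the two sides give $2^r\lambda'_{j'}\le2\lambda_j$ and $2^r\lambda_j\le2\lambda'_{j'}$, which is impossible. If they point in the same direction, the side towards the origins gives $\lambda'_{j'-1}\le2\lambda_j$. Then $\lambda'_{j'}+\lambda'_{j'+1}\le4D^2\lambda_j\le\lambda_{j+r}$, so block $j'+1$ is covered, as required.

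To compute $\lcp(I,I')$, we proceed as follows, stopping at any mismatch or end of an interval.
\begin{enumerate}
\item Advance through $r+1$ whole blocks of each ray, and then to a block boundary of the first ray.
\item If we are at a checkpoint, jump to the last checkpoint reachable from it whose cuts lie in blocks before the last blocks met by $I$ and $I'$. Stay in place if there is none.
\item Advance through one more block of the first ray.
\end{enumerate}
The remaining common prefix covers at most $r$ whole blocks of one of the rays. Otherwise, by the claim, we would be at a checkpoint both before and after step 3, and step 2 would have gone further. So we compare the next $r+2$ blocks of each interval with the rest of the other, and keep the longer result.
\end{proof}

\begin{lemma}\label{derived}
Let $b$ be expanding and $L=L_b$. Let the second kind be either $T_c$, with $c$ expanding and $L_c=L$, or a ray over an admissible word $s$. Under the induction hypothesis, the pair formed by $T_b$ and this kind is solved.
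\end{lemma}

\begin{proof}
On the first side we work in the words $X_N(b)$, $N\ge n_0$. On the second we work in the words $X_N(c)$, or in the products of the blocks $n_0,\dots,N-1$ of the ray. What is left out has bounded length and can be handled letter by letter. Lemma~\ref{gap}, applied to the light letters, gives:
\begin{itemize}
\item[($*$)] On either side, an interval with at most two occurrences of $M$ can be divided tamely into boundedly many pieces of lower rank.
\end{itemize}
For a ray we first divide the interval into tiles, noting that every block contains $M$. Since every heavy base tile contains $M$, we can also find the first and last occurrences of $M$ in an interval tamely.

\smallskip
\noindent\textbf{Step 1: addresses.} Assign each occurrence of $M$ to the first heavy base tile that it meets. Every heavy base tile receives a positive and bounded number of occurrences. By Lemma~\ref{uniform}, the heavy descendants of $b$ grow at one rate $\theta=\beta_L^t$, and the expanding ones all have speed $t$. The same holds for $c$ or $s$, possibly with another $t$.

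The address of an occurrence is the path $e_{N-1}\cdots e_{n_0}$ to its base tile, with each edge written $t$ times, followed by a digit giving its place among the occurrences assigned to that tile. The letters near a base tile can be read from its path by an automaton, so the addresses form a regular language. Their lexicographic order is the order of the occurrences. The cells of order $n$ have size $\asymp\theta^{n/t}=\beta_L^n$ on both sides.

Conversion between codes and addresses is tame. Indeed, the edges leaving expanding heavy descendants already have speed $t$. The other stretches, including the initial stretch in the case of a ray, consist of a repeated loop and at most one further edge.

\smallskip
\noindent\textbf{Step 2: names of returns.} Consider the complete return formed by an occurrence of $M$ and the next one. Their base tiles are equal, or are consecutive among the heavy base tiles. The \emph{type} $\tau$ of the return records the side, the labels of these base tiles, the offsets of the two occurrences from them, and, if the tiles differ, the two edges at which their paths separate. There are finitely many types, and the type is a regular function of the address of the first occurrence. The \emph{name} of the return is $(\tau,\ell)$, where $\ell$ is the height of that address.

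The name determines the word carried by the return. Indeed, if the base tiles differ, their paths separate in a subtile of level $n_0+\ell/t$. They are the last heavy base tile below the first recorded edge and the first one below the second.

By ($*$) and the induction hypothesis, equality of two returns, from either side, is tame. By Lemma~\ref{tame} it is a Presburger relation between names. Encode names by integers in a Presburger way, and let $\varphi(\tau,\ell)$ be the least integer encoding a name of the same word. Then $\varphi$ is a Presburger function, and two returns carry the same word if and only if they have the same value of $\varphi$.

\smallskip
\noindent\textbf{Step 3: a finite colouring.} Colour each address by $\varphi\bmod q$, giving the last address in each word an extra colour. For any $q$ this yields two regular families of rate $\beta_L$. We show that for suitable $q$ the first has bounded exponent. Let $H\subseteq A_b$ be a core, with Perron root $\rho$. As colours depend only on the words carried by returns, it suffices to consider the coloured derived words of $H$-tiles.

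If $L$ contains finitely many complete returns to $M$, choose $q$ so that they get distinct colours. A $K$th power in a coloured word would then give a $K$th power in a tile.

Otherwise $\varphi$ is unbounded on the names of some type $\tau$ whose two edges leave a letter $d\in H$. Since $\varphi$ is Presburger, there is an infinite progression of separation levels $m$, with difference $\pi$ say, along which $\tau$ occurs and $\varphi$ increases by a constant $\delta>0$ at each step. Take $q>\delta$. For large $m$ in the progression, $X_m(d)$ and $X_{m+\pi}(d)$ contain returns of type $\tau$ with different colours. By (N2) there is a letter $d'\in H$ such that both returns start at the same offset from the last heavy base tile of a subtile $X_{m-2}(d')$. So both are preceded by the same sequence of at least $\varepsilon\rho^m$ returns, for a constant $\varepsilon>0$.

A coloured word containing both continuations of this sequence has no period $k\le\varepsilon\rho^m$. Every $H$-tile of level $m+\pi+1$ contains both. Given $k$, take the least large $m$ in the progression with $k\le\varepsilon\rho^m$. By (b), a coloured factor of period $k$ has length $O(\rho^m)=O(k)$, as required.

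\smallskip
\noindent\textbf{Step 4: the computation.} By ($*$) we can compare $I$ with $I'$ up to the end of the first occurrence of $M$ in $I$, or up to the end of $I$ if there is none. If this does not finish the computation, the first occurrences of $M$ in $I$ and $I'$ are aligned. By Proposition~\ref{finite}(i), a regular function gives the longest coloured match that starts there and uses only returns inside $I$ and $I'$.

We look in this match for the first aligned pair of returns with different values of $\varphi$. For heights with $|\ell-\ell'|\le C$ or $\min(\ell,\ell')\le C$, the condition $\varphi(\tau,\ell)=\varphi(\tau',\ell')$ reduces to finitely many Presburger conditions on a single integer. These are ultimately periodic, hence regular. So a regular function finds the first failure among such pairs. By Proposition~\ref{finite}(ii) there are boundedly many other pairs. Regular functions list them, and we test each one by a Presburger function.

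Advance to the occurrences of $M$ at which the first failure begins. If there is no failure, advance past all returns of the coloured match, to the occurrences of $M$ that end it. The intervals agree up to this point, and the remaining common prefix contains no second occurrence of $M$. One more application of ($*$) finishes the computation.
\end{proof}

It remains to treat $T_b$, with $b$ expanding and $L=L_b$, against a ray or against $T_c$ with $c$ expanding.

Suppose first that some word of $L$ is carried by no interval of the second kind. Then the same is true of some $X_n(b)$. A common prefix therefore covers no subtile of level $n+1$ with label in the component of $b$, and so it involves boundedly many letters of this component. Apply Lemma~\ref{gap} to the closed set of letters that do not have $b$ as a descendant. The pieces have lower rank, so the pair is solved. By symmetry and Lemma~\ref{derived}, this settles $T_b$ against $T_c$.

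Finally, suppose that all words of $L$ occur in a ray over $s$. Then $s$ contains a heavy letter, since otherwise $M$ would occur only finitely often in the ray. Let $J$ be the set of $j$ such that the blocks $j$, $j+1$, $j+2$ together carry a word of $L$. By the induction hypothesis and Lemma~\ref{tame}, $J$ is ultimately periodic. If its complement is infinite, a common prefix covers boundedly many blocks, and the pair is solved. If its complement is finite, then $s$ is admissible, with $w=\sigma(s)\sigma^2(s)\sigma^3(s)$ or the same product in reverse order, and Lemma~\ref{derived} applies. This completes the induction.
\end{proof}

The proof does not say how to find the speeds or the tame function. This can be done by search.

\begin{proposition}\label{search}
Under the hypotheses of Theorem~\ref{structure}, one can compute speeds and an expression for $\lcp$ as a tame function.
\end{proposition}

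\begin{proof}
By induction on length, $\lcp$ is the only function $F$ on pairs of intervals with the following two properties. If $I$ or $I'$ is empty, or their first letters differ, then $F(I,I')$ is the pair of their left ends. Otherwise $F(I,I')$ is unchanged when the first letter is removed from both intervals.

For given speeds and a given tame $F$, the pairs violating these properties form a tame relation. Its emptiness is decidable by Lemma~\ref{tame}. Expressions for tame functions can be enumerated, since in both logics it is decidable whether a formula defines a total function. So we try all speeds and expressions until the test succeeds, which it does by Theorem~\ref{structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $x$ and $p=p_1\cdots p_k$, we run two procedures in parallel. The first looks for an instance of $p$ in longer and longer prefixes of $x$. The second runs the procedures of Lemma~\ref{normal} and Proposition~\ref{search}. If these halt, it considers the following condition on cuts $i_0<\dots<i_k$ of a prefix $X_n(a)$ of $x$: the intervals $[i_{r-1},i_r)$ and $[i_{s-1},i_s)$ carry the same word whenever $p_r=p_s$. Two intervals carry the same word exactly when $\lcp$ returns their right ends. So the condition is tame, and Lemma~\ref{tame} decides whether it can be satisfied.

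Each procedure is correct whenever it halts. If $x$ contains an instance of $p$, the first one halts. If not, then $x$ is $k$-power-free, because every $k$th power is an instance of $p$, and so the second one halts.
\end{proof}

\begin{corollary}\label{hdol}
It is decidable whether all words of an HD0L language $\{g(f^n(w))\mid n\ge0\}$ avoid a given pattern $p$. Here $f$ and $g$ are arbitrary morphisms.
\end{corollary}

\begin{proof}
Put $w_n=g(f^n(w))$. With a new letter $\#$, the word $x=\#w_0\#w_1\#\cdots$ is morphic. We run three procedures in parallel. The first looks for an instance of $p$ in some $w_n$. The second looks for a finite language that avoids $p$ and contains every $w_n$. This inclusion is decidable, since the images of the $w_n$ in a finite monoid form a computable ultimately periodic sequence. The third is the second procedure above, applied to $x$, with the added condition that $[i_0,i_k)$ contain no $\#$. This condition is tame: by (N1), whether a subtile of positive level contains $\#$ depends only on its label.

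It remains to see that $x$ has bounded exponent if the language is infinite and avoids $p$. Powers without $\#$ have exponent less than $|p|$. If $u^m$ occurs in $x$ and $|u|_\#=t\ge1$, then $|w_{n+t}|=|w_n|$ for at least $m-2$ consecutive $n$. The lengths $|w_n|$ satisfy a linear recurrence of some order $d$. If $m-2\ge d$, the equality persists for all later $n$, and the language is finite.
\end{proof}

The method also tests the palindromic hypothesis in the criterion of Hof, Knill and Simon.

\begin{corollary}
Given a morphic word of bounded exponent, one can decide whether it has infinitely many palindromic factors.
\end{corollary}

\begin{proof}
After applying Lemma~\ref{normal}, adjoin a copy of $A$ on which $\sigma$ acts with reversed images. The speeds defined above are the same on a letter and on its copy, so we may restrict the search in Proposition~\ref{search} to speeds with this property. The mirror image of an interval is then a tame function, and carrying a palindrome is a tame condition. By Lemma~\ref{tame} we can compute the Presburger set of those $n$ for which some palindromic interval covers a subtile of level $n$, and test whether it is infinite.
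\end{proof}

A small example shows why speeds are needed. Let $\mu:0\mapsto01,\ 1\mapsto10$. Let $\sigma$ act as $\mu^2$ on $\{0,1\}$ and as $\mu^4$ on a copy $\{0',1'\}$, and let $h$ erase the primes. All tiles are factors of the Thue--Morse word, hence cube-free. We have $X_m(0)=X_n(0')$ exactly when $m=2n$, so no finite automaton reading the paths in parallel recognizes equality of factors. Here $\{0,1\}$ and $\{0',1'\}$ are two cores for the same language, with Perron roots $4$ and $16$. They receive speeds $1$ and $2$, and with $M=0$ their derived words form two regular families of the same rate $4$, to which Proposition~\ref{finite} applies.

\end{document}
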